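\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\Run}{\textup{\textsc{Run}}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open problem}

\title{Metrical Service Systems with Transformations\\ via Recursive Marking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In metrical service systems with transformations (T-MSS), each request is a map between subsets of a metric space. A server pays to move into the domain of the map and is then carried to its image for free. Bubeck, Buchbinder, Coester and Sellke proved that the competitive ratio for $\alpha$-Lipschitz maps on $n$ points is $\Theta(\alpha)^{n-2}$. Their upper bound passes to an ultrametric, extends it to an exponentially larger symmetric space, and analyzes the work function algorithm there.

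We give a short, self-contained proof of their theorem using a recursive marking algorithm on the original space. It needs no extension, work function or potential function. As a byproduct, the upper bound improves from $2^{n-1}\max\{\alpha+1,3\}^{n-2}$ to $(n-1)\max\{\alpha+1,3\}^{n-2}$. For $\alpha\ge2$, this is within a factor $n-1$ of their lower bound.
\end{abstract}

\section{Introduction}

In \emph{Metrical Service Systems (MSS)} \cite{CL91}, an online algorithm controls a server in a metric space. Subsets of the space are requested one at a time, the server has to enter each of them, and the cost is the distance it travels. On $n$ points, the deterministic competitive ratio is $n-1$ \cite{MMS88}.

Bubeck, Buchbinder, Coester and Sellke \cite{BBCS21} introduced \emph{Metrical Service Systems with Transformations (T-MSS)}. Here each requested set comes with a map, which relocates the server at no cost. The model includes the $k$-taxi problem, where the free relocation is a passenger's ride. The main theorem of \cite{BBCS21} (Theorem~1 there) concerns $\alpha$-Lipschitz maps on $n$-point metrics. It gives a deterministic upper bound of
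\begin{align}
2\max\{2(\alpha+1),6\}^{n-2}=2^{n-1}\max\{\alpha+1,3\}^{n-2}\label{eq:old}
\end{align}
on the competitive ratio, and a randomized lower bound of $\min\{\alpha+1,\alpha^2\}^{n-2}$.

Nearly all of the work lies in the upper bound, which takes three steps. First, the metric is distorted into an ultrametric for which the requests are $1$-Lipschitz. Second, this ultrametric is extended to one with up to $2^{n-1}$ points in which every partial isometry extends to an automorphism. Third, the work function algorithm is adapted to T-MSS and analyzed on the extension with a potential function, whose monotonicity comes from comparing sublevel sets of work functions. We are not aware of a later proof.

\subsection{Our results and techniques}

We prove the theorem of \cite{BBCS21} from first principles, with the factor $2^{n-1}$ in \eqref{eq:old} reduced to $n-1$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
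Let $n\ge2$, and consider T-MSS with $\alpha$-Lipschitz transformations. Every $n$-point metric space admits a deterministic algorithm with competitive ratio at most $(n-1)\max\{\alpha+1,3\}^{n-2}$. On some $n$-point metric space, every deterministic or randomized algorithm has competitive ratio at least $\min\{\alpha+1,\alpha^2\}^{n-2}$.
\end{restatable}

The idea is already visible when all distances are $1$. Put a token on each point, let the transformations carry the tokens along, and discard a token when it lies outside a requested set. The server rides with one token until that token is discarded, and then moves to another. By the time all tokens are gone, it has moved at most $n-1$ times. The offline server has moved at least once, since otherwise the token on which it started would have survived.

On a general metric we use the same strategy recursively, with clusters in place of points. All we need is a hierarchy of clusters that no transformation can split. A token then records where its cluster has been sent. The cluster in which it lands need not resemble the one it came from, so there is no reason to make the space symmetric.

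\paragraph{Relation to earlier work.}
Two geometric ideas come from \cite[Section~3.1]{BBCS21}: a multiplicative gap among the distances yields a partition respected by all $\alpha$-Lipschitz maps, and between gaps the total length of a greedy spanning forest grows by a factor of at most $\alpha+1$ per edge. We read both off directly from Kruskal's algorithm \cite{Kru56}. The lower bound uses the request sequence of \cite[Section~3.4]{BBCS21}. Our only change there is to place the points in the plane, where the triangle inequality is automatic.

Phases and marking are classical for uniform task systems \cite{BLS92} and paging \cite{FKL91}. Nested phases were used for weighted servers by Fiat and Ricklin \cite{FR94}, and recursion over a hierarchy of clusters was used for task systems by Bartal, Blum, Burch and Tomkins \cite{BBBT97}. Our contribution is to show that, with tokens carried by the transformations, this elementary method replaces both the extension and the work function analysis.

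For $\alpha\ge2$, the two bounds in Theorem~\ref{thm:main} differ by a factor $n-1$, which leaves the following question.

\begin{open}
For fixed $\alpha\ge2$, is there an $O((\alpha+1)^{n-2})$-competitive algorithm on all $n$-point metrics?
\end{open}

\subsection{Organization}
Section~\ref{sec:pre} fixes the model. Section~\ref{sec:lip} proves Theorem~\ref{thm:main}, with the upper bound in Sections~\ref{sec:clusters}--\ref{sec:together} and the lower bound in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:pre}

An instance of T-MSS consists of an $n$-point metric space $(M,d)$, a starting point $b_0\in M$, and a finite sequence of requests $f_t\colon A_t\to M$ with $\emptyset\ne A_t\subseteq M$. The points of $A_t$ are \emph{feasible} for $f_t$. After seeing $f_t$, the algorithm moves its server from $b_{t-1}$ to a feasible point $a_t$ at cost $d(b_{t-1},a_t)$. It then \emph{serves} the request: the server is relocated to $b_t=f_t(a_t)$ for free, and the next request arrives. We allow several moves before a request is served, since merging them into one can only lower the cost.

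A request is \emph{$\alpha$-Lipschitz} if $d(f_t(x),f_t(y))\le\alpha\, d(x,y)$ for all $x,y\in A_t$. An algorithm is \emph{$\rho$-competitive} if its (expected) cost satisfies $\ALG\le\rho\cdot\OPT+c$ on every request sequence, where $\OPT$ is the optimal offline cost and $c$ does not depend on the sequence.

In the analysis, an \emph{offline server} follows a fixed optimal solution. It makes its move as soon as a request arrives, so it is at a feasible point whenever the algorithm acts. Without qualification, ``the server'' means the online one.

\section{Competitivity for Lipschitz Transformations}\label{sec:lip}

\mainthm*

For the upper bound we may assume $\alpha\ge2$, because increasing $\alpha$ only allows more requests. Write $\beta:=\alpha+1\ge3$.

\subsection{Clusters that transformations cannot split}\label{sec:clusters}

Start with the partition of $M$ into singletons. In step $j=1,\dots,n-1$, choose a closest pair of points lying in different parts, let $D_j$ be their distance, and merge their two parts. The parts after $j$ steps are the \emph{$j$-clusters}. Set
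\[
S_0:=0,\qquad S_j:=D_1+\dots+D_j,\qquad D_n:=\infty.
\]
Points in different $j$-clusters are at distance at least $D_{j+1}$, by the choice of the next pair. Points in the same $j$-cluster are at distance at most $S_j$, because they are joined by a simple path whose edges are among the first $j$ chosen pairs.

Call $j\in\{0,\dots,n-1\}$ \emph{stable} if $D_{j+1}>\alpha S_j$. In particular, $0$ and $n-1$ are stable. A move is \emph{$j$-local} if it stays within one $j$-cluster, so every move shorter than $D_{j+1}$ is $j$-local. A \emph{walker} is anything that follows the rules of a server: it moves in $M$, is at a feasible point whenever a request is served, and is then relocated by that request. Relocations do not count as moves.

\begin{lemma}\label{lem:together}
Let $j$ be stable. Two walkers that share a $j$-cluster continue to share one as long as all their moves are $j$-local.
\end{lemma}
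\begin{proof}
Only a relocation could separate them. Before it, their distance is at most $S_j$. After it, their distance is at most $\alpha S_j<D_{j+1}$, so they again share a $j$-cluster.
\end{proof}

\subsection{A recursive marking algorithm}\label{sec:alg}

We define a procedure $\Run(j)$ for each stable $j$. The procedure $\Run(0)$ serves requests without moving, and returns as soon as the server's position is infeasible for the current request.

For stable $j>0$, \emph{we always write $i$ for the largest stable index below $j$}. The procedure $\Run(j)$ performs $\lceil D_{j+1}/D_{i+1}\rceil$ \emph{phases}, each of the following form.
\begin{enumerate}
\item Put one token in each $i$-cluster contained in the server's current $j$-cluster, with the first token at the server's own position.
\item For each token in turn, unless it has been discarded, move the server to the token's current position and execute $\Run(i)$.
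\end{enumerate}
The tokens are imaginary walkers that last until the end of their phase. Whenever a request is about to be served, at any depth of the recursion, each token of this phase moves to a feasible point of its current $i$-cluster. If there is no such point, the token is discarded.

The online algorithm is $\Run(n-1)$. Since $D_n=\infty$, it keeps performing phases until the input ends. We first bound the offline cost from below, and then the online cost from above.

\begin{lemma}\label{lem:offline}
Let $j$ be stable.
\begin{enumerate}
\item[(a)] All moves of the server during $\Run(j)$ are $j$-local.
\item[(b)] If $j>0$ and the two servers share a $j$-cluster at the start of a completed phase of $\Run(j)$, then the offline server pays at least $D_{i+1}$ during that phase.
\item[(c)] If the two servers share a $j$-cluster at the start of a completed call of $\Run(j)$, then the offline server pays at least $D_{j+1}$ during that call.
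\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$. In $\Run(0)$, the server makes no move and ends at an infeasible point. An offline server that started at the same point must therefore have moved, paying at least $D_1$. Now let $j>0$.

(a) The moves of the tokens are $i$-local, and by induction so are the server's moves inside $\Run(i)$. In particular, all these moves are $j$-local. By Lemma~\ref{lem:together}, as long as the server has made only $j$-local moves, it shares a $j$-cluster with every remaining token of the phase. Hence its next move to a token is $j$-local too.

(b) Suppose the offline server pays less than $D_{i+1}$, so that its moves are $i$-local. It starts in the $i$-cluster of some token, and by Lemma~\ref{lem:together} the two keep sharing an $i$-cluster. This token is never discarded, since the offline server occupies a feasible point of their cluster. When the token's turn comes, $\Run(i)$ thus starts with both servers in one $i$-cluster. By (c) for $i$, the offline server pays at least $D_{i+1}$, a contradiction.

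(c) Suppose the offline server pays less than $D_{j+1}$, so that its moves are $j$-local. By (a) and Lemma~\ref{lem:together}, the servers share a $j$-cluster at the start of every phase. By (b), the offline server pays at least $\lceil D_{j+1}/D_{i+1}\rceil D_{i+1}\ge D_{j+1}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:online}
Let $j$ be stable and $R_j:=j\beta^{j-1}$. The server pays at most $R_jD_{i+1}$ in a phase of $\Run(j)$ if $j>0$, and at most $R_jS_{j+1}$ in a call of $\Run(j)$ if $j<n-1$. This includes phases and calls cut short by the end of the input.
\end{lemma}
\begin{proof}
We again use induction, starting from the fact that $\Run(0)$ costs nothing. Let $j>0$, $m:=j-i$ and $D:=D_{i+1}$. Stability of $i$ gives $S_{i+1}\le(1+1/\alpha)D\le\frac32D$, and $S_{i+1}=D$ if $i=0$. In either case $S_{i+1}\le\beta^iD$. Each index $\ell$ with $i<\ell<j$ is unstable, which means that $S_{\ell+1}\le\beta S_\ell$. Therefore
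\begin{align}
S_j\le\beta^{m-1}S_{i+1}\le\beta^{j-1}D
\qquad\text{and}\qquad
(m+1)S_{i+1}\le3mD\le\beta^mD.\label{eq:growth}
\end{align}

A $j$-cluster arises from $i$-clusters by at most $m$ merges, so a phase has at most $m+1$ tokens. Reaching the first token is free, and reaching any other costs at most $S_j$ by Lemma~\ref{lem:offline}(a). By induction and \eqref{eq:growth}, a phase costs at most
\[
mS_j+(m+1)R_iS_{i+1}\;\le\; m\beta^{j-1}D+i\beta^{i-1}\beta^mD\;=\;R_jD.
\]
For $j<n-1$, a call consequently costs at most $\lceil D_{j+1}/D\rceil R_jD\le R_j(D_{j+1}+D)\le R_jS_{j+1}$.
\end{proof}

\subsection{Putting it together}\label{sec:together}

Take $j=n-1$. The only $j$-cluster is $M$, so by Lemma~\ref{lem:offline}(b) the offline server pays at least $D_{i+1}>0$ in every completed phase. In particular, a new request arrives during each such phase. As a phase contains only finitely many calls, the algorithm never stalls on a request.

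If $N$ phases are completed, then $\OPT\ge ND_{i+1}$, and Lemma~\ref{lem:online} gives
\[
\ALG\;\le\;(N+1)R_{n-1}D_{i+1}\;\le\;(n-1)\beta^{n-2}\,(\OPT+D_{i+1}).
\]
Since $D_{i+1}$ is at most the diameter of $M$, this proves the upper bound in Theorem~\ref{thm:main}.

\subsection{Lower bound for Lipschitz transformations}\label{sec:lower}

We follow \cite{BBCS21}, realizing their construction in the complex plane. Let $\mu:=\min\{\alpha+1,\alpha^2\}$. If $\alpha\le1$, the claimed bound is at most $1$, and it holds because alternating between two singleton identity requests makes $\OPT$ unbounded.

Let $\alpha>1$. Then $\mu-1\le\alpha\le\mu$, so some $z\in\mathbb C$ has $|z|=\mu$ and $|z-1|=\alpha$. Take the $n$ points
\[
M:=\{0,1,z,z^2,\dots,z^{n-2}\}
\]
with the Euclidean distance and starting point $0$. For $\ell=0,\dots,n-3$ in order, issue two requests with two-point domains, acting on ordered pairs as
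\[
(0,z^\ell)\;\longmapsto\;(z^\ell,z^{\ell+1})\;\longmapsto\;(0,z^{\ell+1}).
\]
Their Lipschitz constants are $\alpha$ and $\mu/\alpha\le\alpha$. Then choose $x\in\{0,z^{n-2}\}$ uniformly at random and request the map $\{x\}\to\{0\}$.

The position of the online server before this last request is independent of $x$, so by the triangle inequality it pays at least $\mu^{n-2}/2$ in expectation. An offline server initially stays at $0$ if $x=0$ and moves to $1$ otherwise. The requests then carry it to $x$ for free, so its expected cost is $1/2$.

Both servers end at $0$, and we can repeat the sequence $N$ times with independent choices of $x$. A $\rho$-competitive algorithm must then satisfy $N\mu^{n-2}/2\le\rho N/2+c$ for all $N$. Hence $\rho\ge\mu^{n-2}$, which completes the proof of Theorem~\ref{thm:main}.

\end{document}
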